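\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}

\begin{document}

\title{\scshape A Short Proof of the Minimax Rates for the Extreme
Columns of a Permuted Monotone Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimating bacterial growth rates from fragmented genome assemblies leads to
the model $Y=\Theta\Pi+Z$, in which $\Theta$ has monotone rows and is nearly of
rank one after centering, $\Pi$ is an unknown permutation and $Z$ is noise.
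Ma, Cai and Li found the minimax rates for the two extreme columns of $\Theta$
and for their difference. We give a short, self-contained proof of their
theorems. For the lower bound, the permutation itself serves as the mixing
prior: columns are swapped in pairs, and each row is tested given the others.
One explicit second moment then covers the weak, intermediate and strong signal
regimes together, with no truncation, packing or Kullback--Leibler calculation.
The upper bound follows from a projection identity. We also state two
conventions, on a sign and on the noise variances, that the original theorems
leave implicit, and show that the upper bound fails without either of them.
\end{abstract}

\section{Introduction}

The growth rate of a bacterial population can be read from shotgun metagenomic
data, through the ratio of the highest to the lowest read coverage along its
genome \citep{korem}. For an incomplete assembly, coverage is recorded on
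contigs whose positions are unknown \citep{gao}. With $n$ samples and $p$
contigs, the log-coverages are described by
\begin{equation}\label{model}
Y=\Theta\Pi+Z\in\R^{n\times p},
\end{equation}
where every row of $\Theta$ is monotone, $\Pi$ is the matrix of an unknown
permutation $\pi\in\mathcal S_p$, and $Z$ is noise. Recovery of $\pi$ was
studied by \citet{mclperm}. The growth rates depend instead on the first and
last columns $\Theta_L$ and $\Theta_R$ of $\Theta$, through the range
$R=\Theta_R-\Theta_L$.

\citet{mcl}, abbreviated MCL below, introduced spectral estimators of these
vectors and determined the minimax rates. Theirs is the only proof of these
results that we know. Its upper bound invokes the singular vector bounds of
\citet{caizhang}. Its lower bound uses three constructions, packings of a
Grassmannian, and extensions of the methods of Le Cam and Fano. Most of the
work goes into the Kullback--Leibler divergence between two mixtures over a
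Gaussian prior, which has to be truncated to stay in the parameter space.

Similar mixtures appear in \citet{caizhang} and \citet{clm}, and a version of
Fano's method with proxy laws is used by \citet{song}. Closest to our argument
are the lower bounds for the mean of a symmetric two-component Gaussian
mixture, where the nuisance parameters are random signs
\citep[Appendix~B]{wuzhou}; see also \citet{azizyan} and
\citet[Lemma~15]{zhangw}. These papers bound a divergence between two mixture
densities at small signal strength. Wu and Zhou then apply Fano's method, and
treat strong signals by a separate reduction.

The aim of this paper is to prove the theorems of MCL with as little machinery
as possible. Two choices shorten the lower bound. First, we exchange columns of
opposite sign in pairs. This produces independent random signs while leaving
$\Theta$ unchanged, so the prior never leaves the parameter space. Second, we
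test whether a single row is pure noise, given all other rows. The second
moment of the likelihood ratio is then an explicit product, and it is bounded
in the same way at every signal strength.

The tools are classical. The reduction to single coordinates is that of
\citet{assouad}, and \citet{ndaoud} combines such a reduction with a prior on a
nuisance vector in a clustering problem. The second moment formula is Ingster's
\citep[see][]{ingster}. We apply it to two draws from a posterior, a familiar
device in the statistical physics of inference \citep{zk}. From MCL we keep the
idea of bounding the error through the left singular vector, and the hidden
spike that yields the logarithmic term of the lower bound. None of their lemmas
is assumed. The only results quoted are Bernstein's inequality and the usual
net bound for the norm of a matrix.

Throughout, $2\le n\le p$; MCL assume $p\gg n$. We write $\|\cdot\|$ for the
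Euclidean and spectral norms, $A_j$ for the $j$th column of a matrix $A$, and
$\bar A=A\one/p$ for its vector of row means, where $\one=(1,\dots,1)^\top$.
The standard basis vectors are $e_j$, and $Q$ is the $p\times p$ permutation
matrix that reverses the order of the columns. Absolute values and
inequalities for vectors are taken entrywise. The symbols $\wedge$ and $\vee$
denote minimum and maximum. The constants in $\lesssim$, $\gtrsim$ and $\asymp$
are absolute, except that they may depend on $c_0,c_1,c_2$ when a condition
containing these is in force.

\section{Extreme Value Estimation via Spectral Sorting}

\subsection{The Leading Singular Vectors}

Let $\Theta'=\Theta-\bar\Theta\one^\top$ have singular values
$\lambda_1\ge\lambda_2\ge\cdots$, and leading left and right singular vectors
$u$ and $v=(v_1,\dots,v_p)^\top$. As in MCL, we assume

\smallskip
(A) $\lambda_1>0$ is simple, and the first nonzero entry of $v$ is negative.
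\smallskip

\noindent The next fact, due to MCL, locates the extreme columns. It is
reproved in Section~\ref{s.tech}.

\begin{proposition}\label{p.mono}
If the rows of $\Theta$ are monotone and \textup{(A)} holds, then
$v_1\le\dots\le v_p$. If all rows are nondecreasing, then also $u\ge0$.
\end{proposition}

\subsection{The Estimators and Their Orientation}

Let $X=Y-\bar Y\one^\top$, with leading singular vectors $\hu$ and $\hv$. MCL
estimate $\Theta_R$ by $(\max_j\hv_j)X\hv+\bar Y$, and $\Theta_L$ by the same
expression with a minimum. For a unit vector $x\in\R^n$, put
\[
T(x)=x\,\max_{j}x^\top X_j+\bar Y .
\]
Since $X\hv=\|X\|\hu$ and $X^\top\hu=\|X\|\hv$, their estimators are
\[
\widehat\Theta_R^*=T(\hu),\qquad \widehat\Theta_L^*=T(-\hu),\qquad
\widehat R^*=T(\hu)-T(-\hu).
\]
Changing the sign of $\hu$ exchanges the first two. We adopt the convention
\begin{equation}\label{sign}
\hu^\top u\ge0,
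\end{equation}
which MCL make in the course of their proof. It cannot be implemented from the
data alone; see Section~\ref{s.disc}. When all rows are nondecreasing, no
convention is needed for the estimators
\[
\widehat\Theta_R^+=T(|\hu|),\qquad \widehat R^+=T(|\hu|)-T(-|\hu|),
\]
which our proof covers at the same time.

\section{Theoretical Properties}

\subsection{Risk Upper Bound for the Extreme Columns}

The risk is $\cR_R(\widehat\Theta_R)=n^{-1/2}\E\|\widehat\Theta_R-\Theta_R\|$.
Fix $\sigma>0$. For $t>0$ and $p^{-1/2}\le\beta\le1$, let $\cD_R(t,\beta)$ be
the set of pairs $(\Theta,\pi)$ such that the rows of $\Theta$ are monotone,
(A) holds, and
\[
t/8\le\lambda_1\le8t,\qquad 0\le v_p\le\beta,\qquad
\sum_{i\ge2}\lambda_i\le\sigma\sqrt{\log p}.
\]
A superscript $+$ on a parameter space restricts it to matrices whose rows are
all nondecreasing. Define
\[
\delta=\frac{\sigma\sqrt{n(t^2+\sigma^2p)}}{t^2}\wedge1,\qquad
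\psi=\sqrt{\frac{\log p}{n}},\qquad
\rho(t,\beta)=\frac{\beta t\delta}{\sqrt n}+\sigma\psi .
\]
The noise is sub-Gaussian and, as in MCL (see their Section~6), homoskedastic:

\smallskip
(N) the $Z_{ij}$ are independent, have a common variance $\tau^2$, and satisfy
$\E e^{yZ_{ij}}\le e^{\sigma^2y^2/2}$ for all $y\in\R$.
\smallskip

\noindent After multiplying out, the signal condition in Theorem~3.1 of MCL
reads
\begin{equation}\label{U}
t^2\ge c_0\sigma^2\Big\{\frac{n\log p}{\beta^2}\wedge(n^2+n\sqrt p)\Big\}.
\end{equation}
Here and below, $c_0,c_1>0$ and $0<c_2<1$ are arbitrary constants.

\begin{theorem}[Upper Bound]\label{t.up}
Under \textup{(N)} and the convention \eqref{sign},
\begin{equation}\label{up}
\sup_{\cD_R(t,\beta)}\cR_R(\widehat\Theta_R^*)\lesssim\rho(t,\beta)+\sigma\delta .
\end{equation}
If \eqref{U} holds, the right side is $\lesssim\rho(t,\beta)$. Both statements
also hold for $\widehat\Theta_R^+$ over $\cD_R^+(t,\beta)$.
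\end{theorem}

\subsection{Lower Bound and Minimax Rate for the Extreme Columns}

The hypothesis of Theorem~3.2 of MCL is
\begin{equation}\label{L}
t^2\ge c_0\sigma^2\Big(\frac{1-\beta^2}{\beta^2}\log p
+\frac{\beta^2p}{1-\beta^2}\Big),\qquad
c_1\sqrt{\frac{\log p}{p}}\le\beta\le c_2 .
\end{equation}
We prove a bound that is valid for every $t$ and reduces to theirs under
\eqref{L}. Put
\[
\rho_0(t,\beta)=\Big(\frac{\beta t\delta}{\sqrt n}\wedge\sigma\Big)
+\Big(\frac{\beta t}{\sqrt n}\wedge\sigma\psi\Big).
\]

\begin{theorem}[Lower Bound]\label{t.low}
Let the $Z_{ij}$ be independent $N(0,\sigma^2)$. For all $t>0$ and
$3p^{-1/2}\le\beta\le1$,
\[
\inf_{\widehat\Theta_R}\sup_{\cD_R(t,\beta)}\cR_R(\widehat\Theta_R)\ \ge\
\inf_{\widehat\Theta_R}\sup_{\cD_R^+(t,\beta)}\cR_R(\widehat\Theta_R)\
\gtrsim\ \rho_0(t,\beta).
\]
If \eqref{L} holds and $p$ is sufficiently large, both minimax risks are
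$\gtrsim\rho(t,\beta)$.
\end{theorem}

Under \eqref{U} and \eqref{L}, the two theorems match, which is the main result
of MCL. They also show that, with no sign convention, $\rho(t,\beta)$ is the
minimax rate over $\cD_R^+(t,\beta)$ and $\widehat\Theta_R^+$ attains it.

\subsection{Minimax Rate for the Range}

Let $\cR_W(\widehat R)=n^{-1/2}\E\|\widehat R-R\|$. Let
$\cD_W(t,\beta_R,\beta_L)$ be the part of $\cD_R(t,\beta_R)$ on which
$-\beta_L\le v_1\le0$, and put $\beta_W=\beta_R+\beta_L$.

\begin{theorem}[Minimax Rate]\label{t.range}
Suppose that $c_1\sqrt{(\log p)/p}\le\beta_R,\beta_L\le c_2$, that \eqref{U}
holds for $\beta=\beta_R\wedge\beta_L$, that \eqref{L} holds for
$\beta=\beta_R\vee\beta_L$, and that $p$ is sufficiently large.
\begin{itemize}
\item[(i)] Under \textup{(N)} and \eqref{sign},
$\sup_{\cD_W(t,\beta_R,\beta_L)}\cR_W(\widehat R^*)\lesssim\rho(t,\beta_W)$.
The same holds for $\widehat R^+$ over $\cD_W^+(t,\beta_R,\beta_L)$.
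\item[(ii)] If the $Z_{ij}$ are independent $N(0,\sigma^2)$, then
$\inf_{\widehat R}\sup_{\cD_W^+(t,\beta_R,\beta_L)}\cR_W(\widehat R)
\gtrsim\rho(t,\beta_W)$.
\end{itemize}
\end{theorem}

The hypothesis of Theorem~3.3 of MCL implies ours, because
$(1-\beta^2)/\beta^2$ decreases in $\beta$. Their sub-Gaussian lower bound is
to be read as a worst case over noise laws, and it follows from (ii).

The convention \eqref{sign} can also be replaced by a change of loss. Changing
the sign of $\hu$ only negates $\widehat R^*$, and
$\|\,|\widehat R|-R\|\le\min_\pm\|\widehat R\pm R\|$ whenever $R\ge0$. Hence,
for Gaussian noise and the loss $n^{-1/2}\min_\pm\|\widehat R\pm R\|$, the
minimax rate over all of $\cD_W(t,\beta_R,\beta_L)$ is $\rho(t,\beta_W)$. It is
attained by $\widehat R^*$ with either sign.

\section{A Special Case: Linear Growth with a Step Profile}\label{s.family}

Both lower bounds already hold on one small family. Let $3p^{-1/2}\le\beta\le1$,
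so that $p\ge9$, and set $m=\lfloor(p-1)/2\rfloor$ and $s=(2m)^{-1/2}$. Then
\[
p\le3m,\qquad 1/p\le s,\qquad 2s\le3p^{-1/2}\le\beta .
\]
For $s\le b\le\beta$, define the nondecreasing vector
\[
w_b=(\underbrace{-s,\dots,-s}_{m},\,0,\,\underbrace{s,\dots,s}_{m},\,b)^\top
\in\R^p,
\]
where the zero is present only when $p$ is even. Let
\[
\cF(t,\beta)=\big\{(aw_b^\top,\pi):\ a\ge0,\ \ t^2\le\|a\|^2\le2t^2,\ \
s\le b\le\beta,\ \ \pi\in\mathcal S_p\big\}.
\]
On this family $\Theta_R=ba$ and $R=(b+s)a$. Moreover $\Theta'=a\eta^\top$,
where $\eta=w_b-(b/p)\one$ has $\|\eta\|^2=1+b^2(1-1/p)\in[1,2]$. So $\Theta'$
has rank one, $t\le\lambda_1\le2t$, and $v=\eta/\|\eta\|$ satisfies
$-2s\le v_1<0<v_p\le b$. Therefore
\begin{equation}\label{incl}
\cF(t,\beta)\subset\cD_W^+(t,\beta,3p^{-1/2})\subset\cD_R^+(t,\beta).
\end{equation}

\begin{proposition}\label{p.low}
Let the $Z_{ij}$ be independent $N(0,\sigma^2)$. For either target
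$F=\Theta_R$ or $F=R$,
\[
\inf_{\widehat F}\sup_{\cF(t,\beta)}n^{-1/2}\E\|\widehat F-F\|
\gtrsim\rho_0(t,\beta).
\]
\end{proposition}

Each row of $aw_b^\top$ is an affine function of $\eta$. The lower bounds
therefore hold in the permuted linear growth model of MCL as well.

\section{Discussion}\label{s.disc}

The statements of the upper bounds in MCL mention neither \eqref{sign} nor
equal variances. Without them the bounds are false, as two examples show. In
both, $v=(-1,0,\dots,0,1)^\top/\sqrt2$ and $\beta=1/\sqrt2$.

First let $\Theta=te_1v^\top$. Both $\Theta$ and $-\Theta$ belong to the model
$\cD_R(t,\beta)$, and $(-\Theta)Q=\Theta$, so they can generate the same data.
Their last columns are $\pm\beta te_1$. Every estimator thus has maximal risk at
least $\beta t/\sqrt n$, whereas $\rho(t,\beta)$ stays bounded as $t\to\infty$.
The orientation must be fixed by a convention, by the parameter space or by the
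loss. Our lower bounds make no use of this ambiguity, since they are proved for
nondecreasing rows.

Next let $n=2$, $\sigma=1$, $t=p^{3/8}$ and $\Theta=te_2v^\top$, so that
\eqref{U} holds for large $p$. Let the first row of $Z$ consist of independent
random signs, and let the second row be zero. The diagonal entries of $XX^\top$
are $p-O_P(1)$ and $t^2$, and the off-diagonal entry is $O(t)$. Hence the second
coordinate of $\hu$ is $O_P(t/p)$, and $\max_j|\hu^\top X_j|=O_P(1)$. The second
coordinate of $\widehat\Theta_R^*$ then tends to zero in probability, while
that of $\Theta_R$ is $t/\sqrt2$. The risk is at least of order $p^{3/8}$, but
$\rho(t,\beta)\asymp p^{1/8}$.

Outside \eqref{U} and \eqref{L}, the bounds $\rho+\sigma\delta$ and $\rho_0$
need not agree, and we make no claim about the exact rate there.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
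\begin{center}\Large\scshape Supplement: Proofs\end{center}

Dividing $Y$ by $\sigma$, we assume throughout that $\sigma=1$. The two lemmas
used below are proved in Section~\ref{s.tech}.

\section{Estimation of the Extreme Columns}

\subsection{Upper Bound: Proof of Theorem \ref{t.up}}

Permuting the columns affects neither the estimators nor (N), so take $\Pi=I$.
Write $N=\Theta'-\lambda_1uv^\top$, so that $\|N\|=\lambda_2\le\sqrt{\log p}$.
We need the rate of \citet{caizhang} for the left singular vector.

\begin{lemma}\label{l.vec}
Under the assumptions of Theorem~\ref{t.up},
$\E\|\hu-u\|^2\lesssim\delta^2$.
\end{lemma}

Let $x$ be any unit vector with $x^\top u\ge0$, possibly depending on the data.
We have $X_j=\lambda_1v_ju-\bar Z+N_j+Z_j$, and $v_p=\max_jv_j$ by
Proposition~\ref{p.mono}. Thus
\[
\max_jx^\top X_j=x^\top(\lambda_1v_pu-\bar Z)+\epsilon,\qquad
|\epsilon|\le\|N\|+\max_j|x^\top Z_j| .
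\]
Since $\Theta_R=\lambda_1v_pu+N_p+\bar\Theta$ and $\bar Y=\bar\Theta+\bar Z$,
this gives the identity
\[
T(x)-\Theta_R=(I-xx^\top)(\bar Z-\lambda_1v_pu)+\epsilon x-N_p .
\]
Now $\|(I-xx^\top)u\|\le\|x-u\|$ and
$|x^\top Z_j|\le|u^\top Z_j|+\|x-u\|\,\|Z_j\|$, so
\begin{equation}\label{det}
\|T(x)-\Theta_R\|\le\|x-u\|\Big(8\beta t+\max_j\|Z_j\|\Big)
+\max_j|u^\top Z_j|+\|\bar Z\|+2\sqrt{\log p}.
\end{equation}

If $\E e^{y\zeta}\le e^{y^2/2}$ for all $y$, then averaging over
$y\sim N(0,1/2)$ gives $\E e^{\zeta^2/4}\le\sqrt2$. This applies to $Z_{ij}$ and
to $u^\top Z_j$. Bounding a maximum of exponentials by their sum and using
Jensen's inequality, we get
\[
\E\max_j\|Z_j\|^2\le4\log(2^{n/2}p),\qquad
\E\max_j(u^\top Z_j)^2\le4\log(\sqrt2\,p).
\]
Also $\E\|\bar Z\|^2\le n/p\le1$. Take $x=\hu$ in \eqref{det}. By
Lemma~\ref{l.vec} and the Cauchy--Schwarz inequality,
\[
\E\|T(\hu)-\Theta_R\|\lesssim\delta(\beta t+\sqrt n)+\sqrt{\log p},
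\]
which is \eqref{up}. On $\cD_R^+(t,\beta)$ we have $u\ge0$. Hence
$|\hu|^\top u\ge0$ and $\|\,|\hu|-u\|\le\|\hu-u\|$, and the same argument
applies to $x=|\hu|$.

Finally, assume \eqref{U}. Either $\beta t\gtrsim\sqrt n$, and then
$\delta\lesssim\beta t\delta/\sqrt n$; or $t^2\gtrsim n^2+n\sqrt p$, and then
$\delta^2\le n/t^2+np/t^4\lesssim1/n\lesssim\psi^2$. In both cases
$\delta\lesssim\rho(t,\beta)$. \qed

\subsection{Lower Bound: Proof of Theorem \ref{t.low}}

The first assertion follows from \eqref{incl} and Proposition~\ref{p.low}.
Under \eqref{L}, we have $\beta\ge3p^{-1/2}$ as soon as $c_1\sqrt{\log p}\ge3$,
and
\[
\frac{\beta t\delta}{\sqrt n}\le\sqrt{\beta^2+\frac{\beta^2p}{t^2}}
\le\sqrt{1+\frac1{c_0}},\qquad
\beta^2t^2\ge c_0(1-c_2^2)\log p .
\]
Hence $\rho_0(t,\beta)\asymp\rho(t,\beta)$, which gives the second assertion.

It remains to prove Proposition~\ref{p.low}. We bound the risk below by each
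term of $\rho_0$ in turn, using the same two-point inequality.

\begin{lemma}\label{l.test}
Let $(W,\theta)$ be a random pair in which $\theta\in\R^p$ takes finitely many
values, and let $G\sim N(0,I_p)$ be independent of it. Let $\theta$ and
$\theta'$ be independent and identically distributed given $W$, and put
$K=\E\exp(\theta^\top\theta')$. For every measurable real function $f$ and all
$y_0,y_1\in\R$,
\[
\E|f(W,G)-y_0|+\E|f(W,G+\theta)-y_1|\ge\frac{|y_1-y_0|}{1+K}.
\]
\end{lemma}

\paragraph{The first term: swapping columns in pairs.}
Take $b=\beta$, and define $h>0$ by
\[
h^2=\min\Big\{\frac{t^2}{n},\ 1+\frac p{t^2},\ \frac1{\beta^2}\Big\},
\qquad\text{so that}\qquad \beta h=\frac{\beta t\delta}{\sqrt n}\wedge1 .
\]
Let $a_1=t$, and let $a_2,\dots,a_n$ be independent and uniform on $\{0,h\}$.
Then $t^2\le\|a\|^2\le2t^2$. Independently, draw $\xi$ uniformly from
$\{-1,1\}^m$, and choose $\pi$ to rearrange $w_\beta$ into
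\[
w(\xi)=(s\xi_1,-s\xi_1,\dots,s\xi_m,-s\xi_m,\,0,\,\beta)^\top,
\]
again with the zero present only for even $p$. This is a prior on
$\cF(t,\beta)$, under which $Y=a\,w(\xi)^\top+Z$.

Fix $i\ge2$. Delete row $i$ from $Y$ and from $a$ to obtain $W$ and $\tilde a$,
and condition on $\tilde a$. The law of $(W,\xi)$ does not depend on $a_i$. Row
$i$ of $Y$ is a standard Gaussian vector $G$ if $a_i=0$, and it is $G+\theta$
with $\theta=hw(\xi)$ if $a_i=h$. We claim that $K\le e^{17}$ in
Lemma~\ref{l.test}.

The sign $\xi_j$ enters the likelihood of $W$ only through the factor
$\exp(\xi_jS_j)$, where
\[
S_j=s\,\tilde a^\top(W_{2j-1}-W_{2j}),\qquad
S_j\mid\xi\sim N(\gamma\xi_j,\gamma),\qquad
\gamma=\frac{\|\tilde a\|^2}{m}\le\frac{2t^2}{m}.
\]
Given $W$, the signs are therefore independent with means $\tanh S_j$. Let
$\xi'$ be a second, conditionally independent draw from this posterior. The
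pairs $(\xi_j,S_j)$ are independent and identically distributed, hence so are
the signs $\xi_j\xi_j'$. Their mean is
\[
q=\E\tanh^2S_1\le1\wedge\E S_1^2=1\wedge(\gamma+\gamma^2)
\le1\wedge\frac{4t^2}{m}.
\]
Since $\theta^\top\theta'=h^2\beta^2+(h^2/m)\sum_j\xi_j\xi_j'$, we obtain
\begin{equation}\label{K}
K=e^{h^2\beta^2}\Big(\cosh\frac{h^2}{m}+q\sinh\frac{h^2}{m}\Big)^m
\le\exp\Big(h^2\beta^2+h^2q+\frac{h^4}{2m}\Big).
\end{equation}
Here we used $(1+q\tanh y)\cosh y\le e^{qy+y^2/2}$ for $q,y\ge0$. The definition
of $h$ gives $h^2\beta^2\le1$ and $h^2q\le q+pq/t^2\le1+4p/m$. It also gives
$h^4\le2p$, because $h^4\le t^2(1+p/t^2)$ when $t^2\le p$, and $h^4\le4$
otherwise. As $p\le3m$, the exponent in \eqref{K} is at most $1+13+3=17$, which
proves the claim.

For either target, the coordinate $F_i$ is $0$ when $a_i=0$, and is a fixed
number at least $\beta h$ when $a_i=h$. By Lemma~\ref{l.test}, the prior average
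of $\E|\widehat F_i-F_i|$ is at least $\beta h/\{2(1+e^{17})\}$ for each
$i\ge2$. Therefore
\[
\sup_{\cF(t,\beta)}\frac{\E\|\widehat F-F\|}{\sqrt n}
\ge\sup_{\cF(t,\beta)}\frac1n\sum_{i=2}^n\E|\widehat F_i-F_i|
\gtrsim\beta h=\frac{\beta t\delta}{\sqrt n}\wedge1 .
\]

\paragraph{The second term: hiding the last column.}
Take $a=te_1$ and $g=(\beta t/2)\wedge\sqrt{\log(m+1)}$. Under the first
hypothesis, $b=s$ and $\pi$ is the identity. Under the second,
$b=s+g/t\le\beta$ and $\pi$ exchanges $p$ with an index $J$ that is uniform on
$\{p-m,\dots,p\}$. Both lie in $\cF(t,\beta)$, and their values of $F_1$ differ
by $g$.

The last $m+1$ entries of $w_s$ are equal. So the first row of $Y$, less
$tw_s$, is $G$ under the first hypothesis and $G+ge_J$ under the second. The
remaining rows $W$ are pure noise. With $\theta=ge_J$,
\[
K=1+\frac{e^{g^2}-1}{m+1}\le2 .
\]
Lemma~\ref{l.test} shows that the maximal risk is at least $g/(6\sqrt n)$, which
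is $\gtrsim(\beta t/\sqrt n)\wedge\psi$ because $m+1\ge p/2$. This completes the
proof of Proposition~\ref{p.low}, and of Theorem~\ref{t.low}. \qed

\section{Estimation of the Range: Proof of Theorem \ref{t.range}}

Write $-Y=(-\Theta Q)(Q\Pi)-Z$. Replacing $\Theta$ by $-\Theta Q$ preserves the
direction of each row, the singular values, $u$ and $R$. It changes $v$ to
$-Qv$, and so interchanges $\beta_R$ and $\beta_L$. The new last column is
$-\Theta_L$. Replacing $Y$ by $-Y$ preserves $\hu$ and (N), and changes $T(x)$
to $-T(-x)$.

By this symmetry, Theorem~\ref{t.up} bounds the risks of $T(-\hu)$ and
$T(-|\hu|)$ for $\Theta_L$, with $\beta_L$ in place of $\beta_R$. Condition
\eqref{U} holds for both $\beta_R$ and $\beta_L$, and (i) follows from the
triangle inequality.

For (ii), the same symmetry lets us assume $\beta_R\ge\beta_L$. For large $p$ we
have $\beta_L\ge3p^{-1/2}$, so
$\cF(t,\beta_R)\subset\cD_W^+(t,\beta_R,\beta_L)$ by \eqref{incl}.
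Proposition~\ref{p.low} with $F=R$ gives the lower bound $\rho_0(t,\beta_R)$.
Under \eqref{L} this is $\asymp\rho(t,\beta_R)\ge\rho(t,\beta_W)/2$. \qed

\section{Proofs of the Technical Results}\label{s.tech}

\subsection{Monotonicity: Proof of Proposition \ref{p.mono}}

Choose a diagonal matrix $D$ of signs such that the rows of $D\Theta'$ are
nondecreasing, with $D=I$ if they already are. Two centered nondecreasing
vectors $y,z\in\R^p$ satisfy
$y^\top z=p^{-1}\sum_{j<k}(y_k-y_j)(z_k-z_j)\ge0$. Hence
$B=D\Theta'\Theta'^\top D$ has nonnegative entries. Since
$|x|^\top B|x|\ge x^\top Bx$, it has a leading unit eigenvector $x\ge0$.

The leading right singular vector $\Theta'^\top Dx/\lambda_1$ is a nonnegative
combination of the rows of $D\Theta'$. It is thus centered, nondecreasing and
nonzero, so its first entry is negative. By (A) it equals $v$, and then
$u=Dx$. \qed

\subsection{The Left Singular Vector: Proof of Lemma \ref{l.vec}}

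We use the variational form of the argument of \citet{dk}, as in
\citet{vulei}. Since $\Theta'\one=0$ and $Nv=0$,
\[
XX^\top=\lambda_1^2uu^\top+\tau^2pI+\Delta,\qquad
\Delta=M+NN^\top-p\bar Z\bar Z^\top,
\]
where $M=\Theta'Z^\top+Z\Theta'^\top+ZZ^\top-\tau^2pI$. The vector $\hu$
maximizes the quadratic form of $XX^\top$ on the unit sphere, and
$0\le\hu^\top u\le1$. Hence
\[
\tfrac12\lambda_1^2\|\hu-u\|^2\le\lambda_1^2\{1-(\hu^\top u)^2\}
\le(\hu-u)^\top\Delta(\hu+u)\le2\|\Delta\|\,\|\hu-u\| .
\]
So $\|\hu-u\|\le(4\|\Delta\|/\lambda_1^2)\wedge\sqrt2$, and it suffices to show
that $\E\|\Delta\|^2\lesssim n(t^2+p)$.

We quote two standard facts \citep[Section~5.2]{vershynin}. If
$\zeta_1,\dots,\zeta_p$ are independent and $\E e^{y\zeta_j}\le e^{y^2/2}$ for
all $y$, Bernstein's inequality gives
$|\sum_j(\zeta_j^2-\E\zeta_j^2)|\le C(\sqrt{pz}+z)$ with probability at least
$1-2e^{-z}$, for every $z>0$ and an absolute constant $C$. Also, there is a set
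of at most $9^n$ unit vectors $x$ over which $\max_x|x^\top Ax|\ge\|A\|/2$ for
every symmetric $n\times n$ matrix $A$.

For a fixed unit vector $x$, the coordinates of $\zeta=Z^\top x$ meet these
assumptions and have variance $\tau^2$. Moreover
\[
x^\top Mx=2(\Theta'^\top x)^\top\zeta+\sum_j(\zeta_j^2-\tau^2),\qquad
\|\Theta'^\top x\|\le8t .
\]
Apply the sub-Gaussian tail bound to the first term and Bernstein's inequality
to the second, and take a union bound over the $9^n$ vectors. For every $z>0$,
with probability at least $1-4\cdot9^ne^{-z}$,
\[
\|M\|\lesssim\sqrt{(t^2+p)z}+z .
\]
Integrating over $z\ge n\log9$ gives $\E\|M\|^2\lesssim n(t^2+p)+n^2$.
Finally, $\|NN^\top\|^2\le\log^2p\le p$, and
$\E(p\|\bar Z\|^2)^2\lesssim n^2$ because the coordinates of $\sqrt p\,\bar Z$
are sub-Gaussian with parameter one. As $n\le p$, the lemma follows. \qed

\subsection{The Two-Point Inequality: Proof of Lemma \ref{l.test}}

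The density of the law of $(W,G+\theta)$ with respect to that of $(W,G)$ is
\[
L=\sum_\vartheta\mathbb P(\theta=\vartheta\mid W)\,
\exp(\vartheta^\top G-\|\vartheta\|^2/2).
\]
Integrating out $G$ gives $\E L=1$ and $\E L^2=K$. With $f=f(W,G)$, the left
side of the lemma is
\[
\E\big(|f-y_0|+L|f-y_1|\big)\ge|y_1-y_0|\,\E\frac{L}{1+L}.
\]
By the Cauchy--Schwarz inequality,
$1=(\E L)^2\le\E\{L/(1+L)\}\,\E\{L(1+L)\}$, and the last factor equals $1+K$.
\qed

\end{document}
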